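\documentclass[12pt]{amsart}
\usepackage[margin=1.2in, letterpaper]{geometry}
\usepackage{mathtools,amssymb,enumerate,url}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A short proof of Newman's conjecture]{A short proof of Newman's conjecture for the extended Selberg class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each Dirichlet series $F$ in the extended Selberg class gives rise to a family of entire functions $\xi^F_t$, whose zeros are confined to the critical line exactly when $t$ is at least a certain constant $\Lambda_F$. Newman conjectured that $\Lambda_\zeta\geq 0$. Rodgers and Tao proved this, and Dobner proved that $\Lambda_F\geq0$ for all $F$.

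We give a short proof of Dobner's theorem. For $t<0$, a zero-free disc of large radius $R$ about a suitable point would force the third derivative of $\log\xi^F_t$ at that point to be $O(1/R)$, while the first two terms of $F$ keep this derivative away from zero. The argument needs no saddle point analysis, no almost periodicity, and no zero of an auxiliary Dirichlet series.
\end{abstract}
\maketitle

\section{Introduction}

Let $\xi$ denote Riemann's xi function, and write it as a Fourier integral
\[
\xi\Big(\frac{1+iz}{2}\Big)=\int_{-\infty}^\infty \Phi(u)e^{izu}\,du .
\]
Following work of P\'olya, de Bruijn \cite{debruijn} studied the entire functions $\xi_t$ obtained by inserting a factor $e^{tu^2}$ in this integral. His results and those of Newman \cite{newman} show that the real $t$ for which $\xi_t$ vanishes only on the critical line $\Re s=\frac12$ form a half-line $[\Lambda,\infty)$. The Riemann hypothesis says that $\Lambda\leq0$. Newman conjectured that $\Lambda\geq0$, and Rodgers and Tao \cite{rt} proved this by following the motion of the zeros as $t$ varies.

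Dobner \cite{dobner} found a second proof, which applies to every $F$ in the extended Selberg class $\mathcal S^\sharp$. We recall this class, the degree $d_F>0$, and the deformations $\xi^F_t$ in Section~\ref{sec:setup}. Our purpose is to give a simpler proof of his two theorems, the second of which we state with a location for the zeros.

\begin{theorem}\label{thm:exist}
Let $F\in\mathcal S^\sharp$. The set of $t\in\R$ for which $\xi^F_t$ vanishes only on the critical line has the form $[\Lambda_F,\infty)$ with $\Lambda_F\in\R$.
\end{theorem}

\begin{theorem}\label{thm:newman}
Let $F\in\mathcal S^\sharp$. For each $t<0$ there is a constant $R_0$ such that, for every sufficiently large $T$, the function $\xi^F_t$ has a zero within distance $R_0$ of
\[
\frac{|t|}{4}\,d_F\log T+iT .
\]
In particular, $\Lambda_F\geq0$.
\end{theorem}

Dobner's proof that $\Lambda_F\geq 0$ has three parts. First, for $F(s)=\sum a_nn^{-s}$ and $t<0$, he approximates a shifted and normalized $\xi^F_t$ by
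\begin{equation}\label{eq:Ft}
F_t(s)\coloneqq\sum_{n=1}^\infty a_n\exp\Big(\frac t4\log^2n\Big)n^{-s},
\end{equation}
using steepest descent on the individual terms, with three ranges of $n$. Next he shows by Hadamard factorization that $F_t$ has a zero. Finally he transfers this zero to $\xi^F_t$ by Bohr's almost periodicity theorem and Rouch\'e's theorem. Suo \cite{suo} recently adapted the method to the zeta functions attached to real powers of the Jacobi theta function, which include $\zeta$ up to rescaling. There the first part is shortened by keeping the Dirichlet series intact on a fixed vertical line and estimating a central range and a tail. The other two parts are retained.

Our proof dispenses with the second and third parts. We describe it for $F=\zeta$. Fix a large $c$, and view $\xi_t$ from a point near $c+\frac{|t|}4\log T+iT$. After division by the exponential of a linear function, it becomes an entire function $G_T(z)\ll e^{|z|^2/|t|}$ with $|G_T(0)|\gg1$. If $G_T$ has no zero in $|z|\leq R$, where $R\geq1$, then $\log G_T$ is holomorphic there with real part at most $O(R^2)$, so $(\log G_T)'''(0)\ll1/R$. On the other hand, this derivative is close to
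\[
(\log\zeta_t)'''(c+iT)\approx-(\log2)^3\exp\Big(\frac t4\log^22\Big)\,2^{-c-iT},
\]
and the modulus of the right side does not depend on $T$. Hence $R$ stays bounded, while the distance from our point to the critical line tends to infinity.

The first part also becomes shorter. We normalize by the exact logarithmic derivative of the gamma factor and take $c$ large. One application of Taylor's formula then covers the whole line of integration, and dominated convergence does the rest. In Theorem~\ref{thm:exist}, the decay of the Fourier kernel comes from a single contour shift, in place of the Mellin convolution estimates of \cite{dobner}.

Several ingredients are borrowed. The Gaussian convolution formula \eqref{eq:conv}, the series $F_t$, the logarithmic shift, and the deduction of Theorem~\ref{thm:exist} from de Bruijn's theorem are as in \cite{dobner}. An identity of the form \eqref{eq:Gint} appears in \cite[proof of Lemma~5]{suo}. The bound for the third derivative is the classical Borel--Carath\'eodory inequality, which also underlies Hadamard's theorem. Our use of it is a local version of the fact, familiar from Hudson's theorem, that only Gaussians have zero-free Bargmann transforms (see \cite{hudson} and \cite[Proposition~5.3]{gjm}). Zero-free regions play a similar role in central limit theorems such as those of \cite{lprs}. None of these works is needed to read the proof.

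\subsection{Notation}
We write $X\ll Y$ or $X=O(Y)$ when $|X|$ is at most a constant times $Y$. The constants may depend on $F$ and its gamma factor, and from Section~\ref{sec:newman} onwards also on $t$ and $c$, but never on $T$ or $z$. The principal logarithm is $\Log$. Where $G\neq0$ we put
\begin{equation}\label{eq:third}
(\log G)'''\coloneqq\Big(\frac{G'}{G}\Big)''=\frac{G'''}{G}-\frac{3G'G''}{G^2}+\frac{2(G')^3}{G^3}.
\end{equation}
Integrals without limits are over $\R$.

\section{The de Bruijn--Newman constant $\Lambda_F$}\label{sec:setup}

The class $\mathcal S^\sharp$ of Kaczorowski and Perelli \cite{kp} consists, in the normalization of \cite{dobner}, of the functions $F\not\equiv0$ with the following properties.
\begin{enumerate}[(i)]
\item For $\Re s>1$ we have $F(s)=\sum_{n\geq1}a_nn^{-s}$, with absolute convergence.
\item For some integer $m\geq0$, which we take minimal, $(s-1)^mF(s)$ extends to an entire function of finite order.
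\item There is a gamma factor
\[
\gamma(s)=\alpha s^m(s-1)^mQ^s\prod_{j=1}^k\Gamma(\omega_js+\mu_j),
\]
with $\alpha\neq0$, $Q>0$, $\omega_j>0$ and $\Re\mu_j\geq0$, for which $\xi^F\coloneqq\gamma F$ satisfies $\xi^F(s)=\overline{\xi^F(1-\overline s)}$.
\end{enumerate}
As in \cite{dobner}, it is understood that $k\geq1$; otherwise the integral defining $\Phi_F$ below would diverge. Thus the degree $d_F\coloneqq2\sum_j\omega_j$ is positive. We fix $F$ and $\gamma$ throughout.

We need three simple consequences of the definition. First, $\xi^F$ is holomorphic for $\Re s>0$, so it is entire by (iii). Second, at least two of the $a_n$ are nonzero. Otherwise $\gamma=\xi^F/F$ would be entire, whereas it has infinitely many poles. Third, $\gamma$ has a holomorphic logarithm in $\Re s>1$, and
\begin{equation}\label{eq:stirling}
(\log\gamma)'(s)=\frac{d_F}2\Log s+O(1),\qquad(\log\gamma)''(s)\ll\frac1{|s|}\qquad(\Re s\geq2).
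\end{equation}
This follows from Stirling's estimates $(\Gamma'/\Gamma)(z)=\Log z+O(1)$ and $(\Gamma'/\Gamma)'(z)\ll1/|z|$, valid in any fixed half-plane $\Re z\geq\eta>0$ \cite[(5.11.2), (5.15.8)]{dlmf}, since $|\omega_js+\mu_j|$ is comparable to $|s|$ for $\Re s\geq2$.

The kernel and the deformations are defined by
\[
\Phi_F(u)\coloneqq\frac1{2\pi}\int\xi^F\Big(\frac{1+ix}2\Big)e^{-ixu}\,dx,\qquad
\xi^F_t(s)\coloneqq\int e^{tu^2}\Phi_F(u)e^{(2s-1)u}\,du .
\]
The next lemma justifies these definitions. All three lemmas of the paper are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:Phi}
The function $\xi^F$ is absolutely integrable on every vertical line, and
\begin{equation}\label{eq:Phi}
\Phi_F(u)=\frac1\pi\int\xi^F(w+iv)\,e^{(1-2w-2iv)u}\,dv\qquad(\Re w\geq2).
\end{equation}
Moreover, $\Phi_F(-u)=\overline{\Phi_F(u)}$ and $\Phi_F(u)\ll e^{-|u|^3}$ for $u\in\R$.
\end{lemma}

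It follows that each $\xi^F_t$ is entire and depends continuously on $t$, locally uniformly in $s$. By Fourier inversion, $\xi^F_0=\xi^F$ and no $\xi^F_t$ vanishes identically. For Theorem~\ref{thm:exist}, and only there, we use the following classical result.

\begin{theorem}[De Bruijn {\cite[Theorem~13]{debruijn}}]\label{thm:db}
Suppose that $\phi\colon\R\to\C$ is integrable, that $\phi(-u)=\overline{\phi(u)}$, and that $\phi(u)=O(e^{-|u|^b})$ with $b>2$. If $\int\phi(u)e^{izu}\,du$ vanishes only in $|\Im z|\leq\Delta$, then for $t>0$ the function $\int e^{tu^2}\phi(u)e^{izu}\,du$ vanishes only in $|\Im z|^2\leq\max(\Delta^2-2t,0)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Call the set in question $\mathcal Z$. When $\Re s$ is large, the first nonzero term of $F$ outweighs the rest, so $\xi^F(s)\neq0$. By (iii), the zeros of $\xi^F$ lie in a vertical strip. Theorem~\ref{thm:db}, with $s=(1+iz)/2$ and $\phi=\Phi_F$, now shows that $\mathcal Z$ is nonempty. With $\phi(u)=e^{t_0u^2}\Phi_F(u)$ and $\Delta=0$, it shows that $t_0\in\mathcal Z$ implies $[t_0,\infty)\subset\mathcal Z$. Hurwitz's theorem, applied on each side of the critical line, shows that $\mathcal Z$ is closed. Finally, $\mathcal Z$ contains no negative number, by the first assertion of Theorem~\ref{thm:newman}, whose proof does not use Theorem~\ref{thm:exist}. Hence $\mathcal Z=[\Lambda_F,\infty)$ with $0\leq\Lambda_F<\infty$.
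\end{proof}

\section{Proof of Newman's conjecture for $\mathcal S^\sharp$}\label{sec:newman}

Fix $t=-\tau<0$. Since $a_n\ll n^2$, the series \eqref{eq:Ft} converges absolutely everywhere, so $F_t$ is entire and each of its derivatives is bounded on every vertical line. Given $c\geq2$ and $T>0$, put
\begin{equation}\label{eq:G}
w\coloneqq c+iT,\qquad\lambda\coloneqq\frac{\gamma'(w)}{\gamma(w)},\qquad
G_T(z)\coloneqq\frac{\xi^F_t(w+\tau\lambda/2+z)}{\gamma(w)\exp(\lambda z+\tau\lambda^2/4)} .
\end{equation}
The following estimate for the entire function $G_T$ is proved in Section~\ref{sec:estimate}.

\begin{theorem}\label{thm:est}
For each sufficiently large $c$ there are a constant $A$ and numbers $\eps_T$, tending to $0$ as $T\to\infty$, such that for all $z\in\C$ and $T>0$,
\[
|G_T(z)|\leq Ae^{|z|^2/\tau}\qquad\text{and}\qquad|G_T(z)-F_t(w+z)|\leq\eps_T\,e^{|z|^2/\tau}.
\]
\end{theorem}

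\subsection{Deducing Theorem~\ref{thm:newman} from Theorem~\ref{thm:est}}
We compare an upper bound and a lower bound for $(\log G_T)'''(0)$. They come from the next two lemmas.

\begin{lemma}[Borel--Carath\'eodory]\label{lem:BC}
If an entire function $G$ has no zero in $|z|\leq R$, then
\[
|(\log G)'''(0)|\leq\frac{12}{R^3}\,\max_{|z|=R}\log\Big|\frac{G(z)}{G(0)}\Big| .
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
For each sufficiently large $c$ there is a $\delta>0$ such that $|F_t|\geq2\delta$ and $|(\log F_t)'''|\geq2\delta$ on the line $\Re s=c$.
\end{lemma}

Fix $c$ large enough for Theorem~\ref{thm:est} and Lemma~\ref{lem:lower}. By the second bound of Theorem~\ref{thm:est} and Cauchy's estimates on the unit disc,
\[
G_T^{(j)}(0)=F_t^{(j)}(w)+O(\eps_T)\qquad(0\leq j\leq3).
\]
The numbers $F_t^{(j)}(w)$ are bounded and $|F_t(w)|\geq2\delta$. So \eqref{eq:third} shows that, for large $T$, we have $(\log G_T)'''(0)=(\log F_t)'''(w)+O(\eps_T)$. For all sufficiently large $T$, therefore,
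\[
|G_T(0)|\geq\delta\qquad\text{and}\qquad|(\log G_T)'''(0)|\geq\delta .
\]
If such a $G_T$ has no zero in $|z|\leq R$, then Lemma~\ref{lem:BC} and the first bound of Theorem~\ref{thm:est} give
\[
\delta\leq\frac{12}{R^3}\Big(\log\frac A\delta+\frac{R^2}\tau\Big).
\]
This inequality does not involve $T$, and we can fix $R$ so large that it is false. Then for every sufficiently large $T$ the function $G_T$ has a zero in $|z|\leq R$. By \eqref{eq:G} and \eqref{eq:stirling}, $\xi^F_t$ has a zero within distance $R$ of
\[
w+\frac{\tau\lambda}2=\frac\tau4\,d_F\log T+iT+O(1).
\]
For large $T$ this zero lies to the right of the critical line. Since $t<0$ was arbitrary, $\Lambda_F\geq0$. \qed

\section{Proof of Theorem~\ref{thm:est}}\label{sec:estimate}

Let $K(z)\coloneqq(\pi\tau)^{-1/2}e^{z^2/\tau}$. The Gaussian integral gives, for $z\in\C$,
\[
\frac1\pi\int e^{-\tau u^2+2zu}\,du=K(z),\qquad\int n^{-iv}K(z-iv)\,dv=\exp\Big(-\frac\tau4\log^2n\Big)n^{-z}.
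\]
Insert \eqref{eq:Phi} in the definition of $\xi^F_t$ and use the first formula. Likewise, integrate the series for $F$ term by term using the second. Absolute convergence justifies both interchanges, and we obtain
\begin{align}
\xi^F_t(w+z)&=\int\xi^F(w+iv)K(z-iv)\,dv,\label{eq:conv}\\
F_t(w+z)&=\int F(w+iv)K(z-iv)\,dv.\label{eq:Fconv}
\end{align}
Now replace $z$ by $z+\tau\lambda/2$ in \eqref{eq:conv}. Since
\[
K(z-iv+\tau\lambda/2)=K(z-iv)\exp(\lambda z-i\lambda v+\tau\lambda^2/4),
\]
the result is
\begin{equation}\label{eq:Gint}
G_T(z)=\int F(w+iv)\,e^{E_T(v)}K(z-iv)\,dv,
\end{equation}
where, by Taylor's formula and the choice of $\lambda$,
\[
E_T(v)\coloneqq\log\gamma(w+iv)-\log\gamma(w)-i\lambda v=-v^2\int_0^1(1-\theta)(\log\gamma)''(w+i\theta v)\,d\theta .
\]

By \eqref{eq:stirling}, $E_T(v)\to0$ as $T\to\infty$ for each fixed $v$. Also by \eqref{eq:stirling}, once $c$ is large enough we have $|(\log\gamma)''|\leq1/(2\tau)$ on the whole line $\Re s=c$. Then
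\[
|E_T(v)|\leq\frac{v^2}{4\tau}\qquad\text{for all $T$ and $v$.}
\]
For $z=x+iy$ we have $\Re\big((z-iv)^2\big)=x^2-(y-v)^2\leq|z|^2-v^2/2$. As $F$ is bounded on $\Re s=c$, it follows that
\[
F(w+iv)K(z-iv)\ll e^{|z|^2/\tau}e^{-v^2/(2\tau)} .
\]
Using the last two bounds in \eqref{eq:Gint} gives $G_T(z)\ll e^{|z|^2/\tau}$. Subtracting \eqref{eq:Fconv} from \eqref{eq:Gint} gives
\[
G_T(z)-F_t(w+z)\ll e^{|z|^2/\tau}\int\big|e^{E_T(v)}-1\big|\,e^{-v^2/(2\tau)}\,dv .
\]
The integrand does not depend on $z$, is at most $2e^{-v^2/(4\tau)}$, and tends to $0$ pointwise as $T\to\infty$. By dominated convergence the integral tends to $0$. \qed

\section{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:Phi}]
For $\Re z>0$ and an integer $r\geq0$, the recurrence for $\Gamma$ and Euler's integral give
\begin{equation}\label{eq:Gamma}
|z|^r|\Gamma(z)|\leq|\Gamma(z+r)|\leq\Gamma(\Re z+r).
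\end{equation}
Apply this with $r=2m+2$ to the first gamma function in $\gamma$, and with $r=0$ to the others. In $\Re s\geq2$ the function $F$ is bounded and $|s-1|\leq|s|\ll|\omega_1s+\mu_1|$. Since $\Gamma(x)\leq x^x$ for $x\geq1$, there is a constant $C$, independent of $\sigma$, such that
\begin{equation}\label{eq:xibound}
|s^2\xi^F(s)|\leq\sigma^{C\sigma}\qquad(\Re s=\sigma\geq2).
\end{equation}

Fix $\sigma\geq2$. By \eqref{eq:xibound} and (iii), $s^2\xi^F(s)$ is bounded on both edges of the strip $1-\sigma\leq\Re s\leq\sigma$. It has finite order in the right half of the strip by (ii) and \eqref{eq:Gamma}, and hence in the left half by (iii). By the Phragm\'en--Lindel\"of principle it is bounded in the strip. This proves integrability on vertical lines. It also allows us to move the contour in
\[
\Phi_F(u)=\frac1{\pi i}\int_{1/2-i\infty}^{1/2+i\infty}\xi^F(s)e^{(1-2s)u}\,ds
\]
to the line $\Re s=\sigma$, which gives \eqref{eq:Phi}.

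By (iii), $\xi^F$ is real on the critical line, so the bounded function $\Phi_F$ satisfies $\Phi_F(-u)=\overline{\Phi_F(u)}$. It therefore suffices to prove the decay for $u\geq2$. From \eqref{eq:Phi} and \eqref{eq:xibound} we have $|\Phi_F(u)|\leq\sigma^{C\sigma}e^{(1-2\sigma)u}$ for every $\sigma\geq2$. The choice $\sigma=u^2$ gives
\[
|\Phi_F(u)|\leq\exp(2Cu^2\log u+u-2u^3)\ll e^{-u^3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:BC}]
On a neighborhood of the disc write $G(z)=G(0)e^{h(z)}$ with $h(z)=\sum_{n\geq1}h_nz^n$, and let $M$ be the maximum of $\Re h$ on $|z|=R$. The function $\theta\mapsto M-\Re h(Re^{i\theta})$ is nonnegative and has mean $M$, so each of its Fourier coefficients has modulus at most $M$. Its coefficient of $e^{3i\theta}$ is $-h_3R^3/2$. Hence $|(\log G)'''(0)|=6|h_3|\leq12M/R^3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Write $F_t(s)=\sum b_nn^{-s}$, so that $\sum|b_n|<\infty$. We saw in Section~\ref{sec:setup} that at least two of the $a_n$, and hence of the $b_n$, are nonzero. Let $n_1<n_2$ be the first two such indices, and put $\rho\coloneqq n_2/n_1>1$ and $\beta\coloneqq b_{n_2}/b_{n_1}\neq0$. As $\sigma=\Re s\to\infty$ we have, uniformly in $\Im s$,
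\[
\frac{F_t(s)}{b_{n_1}n_1^{-s}}=1+\beta\rho^{-s}+o(\rho^{-\sigma}),\qquad\text{so}\qquad
\Log\frac{F_t(s)}{b_{n_1}n_1^{-s}}=\beta\rho^{-s}+o(\rho^{-\sigma}).
\]
The last error term is holomorphic in a right half-plane. By Cauchy's estimates on unit discs its third derivative is also $o(\rho^{-\sigma})$, and so
\[
(\log F_t)'''(s)=-\beta(\log\rho)^3\rho^{-s}+o(\rho^{-\sigma}).
\]
Thus, for each sufficiently large $c$, we have $|F_t|\geq\frac12|b_{n_1}|n_1^{-c}$ and $|(\log F_t)'''|\geq\frac12|\beta|(\log\rho)^3\rho^{-c}$ on the whole line $\Re s=c$.
\end{proof}

\end{document}
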